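\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ree}{\mathbb{R}}
\newcommand{\Tee}{\mathbb{T}}
\newcommand{\Zee}{\mathbb{Z}}
\newcommand{\Que}{\mathbb{Q}}
\newcommand{\alp}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\vpi}{\varpi}
\newcommand{\ze}{\mathrm{ZE}}
\newcommand{\fal}{\mathrm{A}}
\newcommand{\fsal}{\mathrm{B}}
\newcommand{\bl}{\mathrm{L}}
\newcommand{\meas}{\mathrm{M}}
\newcommand{\wstar}{\mathrm{W}^*}
\newcommand{\optens}{\mathbin{\widehat{\otimes}}}

\begin{document}

\title[Invariant ideals of $\fsal(G)$]{Invariant ideals and operator amenability of Fourier-Stieltjes algebras}
\author{Claude}
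\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Spronk's theorem that a connected locally compact group $G$ is compact
whenever its Fourier-Stieltjes algebra $\fsal(G)$ is operator amenable. We use only that the
translation-invariant closed ideals of $\fsal(G)$ have bounded approximate identities, a condition
which passes to quotient groups. We also give a direct proof of Spronk's companion theorem on
idempotents in the Eberlein compactification.
\end{abstract}

\subjclass[2020]{Primary 43A30; Secondary 46J20, 46L07, 43A07}


\maketitle

\subsection{History and context}
For a locally compact group $G$, Eymard's Fourier algebra $\fal(G)$ and Fourier-Stieltjes algebra
$\fsal(G)$ \cite{eymard} take the places which $\bl^1(\widehat{G})$ and $\meas(\widehat{G})$ occupy when
$G$ is abelian. Johnson~\cite{johnson} proved that $\bl^1(G)$ is amenable precisely for amenable $G$.
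The dual statement requires operator spaces.

\begin{theorem}\label{theo:ruan}
{\rm (Ruan~\cite{ruan})}
The algebra $\fal(G)$ is operator amenable if and only if $G$ is amenable.
\end{theorem}

Dales, Ghahramani and Helemski\u{\i}~\cite{dalesgh} showed that amenability of $\meas(G)$ forces $G$ to
be discrete. This led to the conjecture that operator amenability of $\fsal(G)$ forces $G$ to be
compact. Runde and Spronk confirmed it when there is an approximate diagonal with bound less than $5$
\cite{rundes}, and later refuted it in general, by means of the groups $\Que_p\rtimes\Zee_p^\times$
\cite{rundes1}. No counterexample is connected.

\begin{theorem}\label{theo:spronk}
{\rm (Spronk~\cite{spronk})}
Let $G$ be a locally compact group.
\begin{itemize}
\item[(i)] If $\fsal(G)$ is operator amenable, then the Eberlein compactification of $G$ has finitely
many central idempotents.
\item[(ii)] For connected $G$, operator amenability of $\fsal(G)$ is equivalent to compactness of $G$.
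\end{itemize}
\end{theorem}

The principal result is (ii), and we know of no proof of it other than the original one. That proof first
obtains (i) from a correspondence between central idempotents and unitarizable topologies. It then
uses results of Ruppert and of Bouziad, Lema\'nczyk and Mentzen on idempotents to reach Mayer's structure
theorem for totally minimal groups~\cite{mayer}. It concludes with the extension theorem of Cowling
and Rodway~\cite{cowlingr} and Ragozin's theorem on convolution powers of invariant measures~\cite{ragozin}.

The proof given here needs none of these, and does not use (i). Operator amenability of $\fsal(G)$ implies that
\[
\begin{gathered}
\text{\it every translation-invariant closed ideal of $\fsal(G)$}\\
\text{\it has a bounded approximate identity.}
\end{gathered}\tag{$*$}
\]
The main observation is that $(*)$ passes from $G$ to each of its quotient groups. We may therefore go
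straight to a non-compact Lie quotient of least dimension. This is a group of Euclidean motions, for which
a single measure, carried by a sphere or a Cantor set, contradicts $(*)$.

Some of our ideas have precedents. The plan of finding an ideal of $\fsal(G)$ without a bounded
approximate identity was proposed in \cite{rundes}, on the model of \cite{dalesgh}. It is also how the
proof in \cite{spronk} ends, where an approximate identity is averaged over compact groups and tested on
orbital measures. The use of a set which is almost disjoint from its translates is classical for measure
algebras. The version closest to ours is due to Ghandehari~\cite[\S 3]{ghandehari}, who showed in this way that
the Rajchman measures on a non-discrete abelian group have no approximate identity.

\subsection{Structure of this paper}
Part (i) of Theorem~\ref{theo:spronk} is proved as Theorem~\ref{theo:idem}, and part (ii) as
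Theorem~\ref{theo:conn}. The two sections are independent, so a reader interested in connected groups
may pass directly to Section~\ref{sec:conn}.

\subsection{Background and notation}
Let $\vpi$ be the universal representation of $G$ and $\wstar(G)=\vpi(G)''$. Then $\fsal(G)$ is the predual
of $\wstar(G)$, with $u(s)=\langle\vpi(s),u\rangle$. The operator projective tensor product
$\fsal(G)\optens\fsal(G)$ is the predual of $\wstar(G)\mathbin{\overline{\otimes}}\wstar(G)$, and pointwise
multiplication defines a contraction $m:\fsal(G)\optens\fsal(G)\to\fsal(G)$; see \cite{effrosr}.
Operator amenability of $\fsal(G)$ means that there is a bounded net $(d_\alp)$ in
$\fsal(G)\optens\fsal(G)$, an {\it approximate diagonal}, such that in norm
\begin{equation}\label{eq:diag}
m(d_\alp)\to 1\quad\text{and}\quad (u\otimes 1)d_\alp-d_\alp(1\otimes u)\to 0\quad\text{for }u\in\fsal(G).
\end{equation}

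By an {\it invariant ideal} we mean a closed ideal of $\fsal(G)$ which is stable under left and right
translations. An example is $\fal(G)$. We need three standard facts about these algebras.
\begin{itemize}
\item[(a)] {\it Each invariant ideal is the range of a completely contractive projection on $\fsal(G)$},
namely multiplication by a central projection of $\wstar(G)$. See \cite[\S 2]{rundes}.
\item[(b)] {\it For a closed normal subgroup $N$, composition with the quotient map identifies $\fsal(G/N)$
isometrically with the algebra of elements of $\fsal(G)$ which are constant on cosets of $N$}
\cite[(2.26)]{eymard}.
\item[(c)] (Leptin~\cite{leptin}) {\it If $\fal(G)$ has a bounded approximate identity, then $G$ is amenable.}
\end{itemize}
We also need three textbook facts about groups.
\begin{itemize}
\item[(d)] (Gleason, Yamabe; see \cite{montgomeryz}) {\it Every locally compact group has an open subgroup
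$O$ with a compact normal subgroup $M$ such that $O/M$ is a connected Lie group.}
\item[(e)] {\it An amenable connected semisimple Lie group is compact} \cite[(3.8)]{paterson}.
\item[(f)] (Iwasawa; see \cite[III.2.3]{hochschild}) {\it If a Lie group $H$ has a closed normal subgroup
$V\cong\Ree^n$ with $H/V$ compact, then $H=V\rtimes K$ for a compact subgroup $K$.}
\end{itemize}

Finally, the Fourier-Stieltjes transform $\mu\mapsto\hat{\mu}$ is an isometric algebra isomorphism from
$\meas(\Ree^n)$ onto $\fsal(\Ree^n)$. The continuous measures, that is, those without atoms, form a closed
ideal $\meas_c(\Ree^n)$ of $\meas(\Ree^n)$.

\section{Diagonals and idempotents}

The {\it Eberlein compactification} $G^\vpi$ is the weak* closure of $\vpi(G)$ in $\wstar(G)$. It is a
semigroup of contractions, and each of its elements is a character of $\fsal(G)$, being a limit of point
evaluations. Let $\ze(G^\vpi)$ be the set of its central idempotents. These are commuting projections, and
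the set is closed under products.

The following proof evaluates an approximate diagonal on one projection. The expansion it uses is the
M\"obius inversion behind the known estimates for semilattice algebras \cite{duncann,ghandeharihs}, and the
bound is the one obtained in \cite{spronk}.

\begin{theorem}\label{theo:idem}
If $\fsal(G)$ has an approximate diagonal bounded by $C$, then $\ze(G^\vpi)$ is finite, and
$2|\ze(G^\vpi)|-1\leq C$.
\end{theorem}

\begin{proof}
Let $p,q\in\ze(G^\vpi)$. As these are characters, (\ref{eq:diag}) gives
$\langle p\otimes p,d_\alp\rangle=\langle p,m(d_\alp)\rangle\to 1$ and
$\langle p-q,u\rangle\langle p\otimes q,d_\alp\rangle\to 0$ for all $u$. Thus
$\langle p\otimes q,d_\alp\rangle$ tends to $1$ if $p=q$, and to $0$ otherwise.

Each finite subset of $\ze(G^\vpi)$ lies in a finite subsemigroup $L$, so it suffices to bound $|L|$.
For $p$ in $L$, multiply out the projection
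\[
e_p=p\prod_{q\in L,\;q<p}(I-q)=\sum_{q\in L,\;q\leq p}c_{pq}\,q.
\]
The coefficients are integers and $c_{pp}=1$. Unless $p$ is the least element of $L$, they sum to $0$, so
that $\sum_qc_{pq}^2\geq 2$. If $p\neq p'$, then $pp'$ is strictly below one of the two, say $p$. Then
$e_p\leq p-pp'$ and $e_{p'}\leq p'$, whence $e_pe_{p'}=0$. Therefore $x=\sum_{p\in L}e_p\otimes e_p$ is a
projection, and
\[
C\geq\lim_\alp|\langle x,d_\alp\rangle|=\sum_{p\in L}\sum_{q}c_{pq}^2\geq 2|L|-1.\qedhere
\]
\end{proof}

\section{Connected groups}\label{sec:conn}

We say that $G$ {\it satisfies} $(*)$ if each invariant ideal of $\fsal(G)$ has a bounded approximate
identity. The first lemma is a case of Helemski\u{\i}'s well-known result on complemented ideals
(see \cite{curtisl} and \cite[\S 1]{rundes}), and we include its proof. It is the only point in the proof
of compactness at which operator spaces appear.

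\begin{lemma}\label{lem:bai}
If $\fsal(G)$ is operator amenable, then $G$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Let $J$ be an invariant ideal, and $P$ the projection onto $J$ given by (a). Then
$\Phi=m\circ(P\otimes\mathrm{id})$ is a contraction from $\fsal(G)\optens\fsal(G)$ into $J$. For $u$ in $J$
we have
\[
\Phi((u\otimes 1)d)=u\,m(d)\quad\text{and}\quad\Phi(d(1\otimes u))=\Phi(d)u,
\]
as one checks on elementary tensors $d$. Now (\ref{eq:diag}) shows that $\Phi(d_\alp)u\to u$.
\end{proof}

\begin{lemma}\label{lem:quot}
If $G$ satisfies $(*)$, then so does $G/N$ for each closed normal subgroup $N$.
\end{lemma}

\begin{proof}
Regard $\fsal(G/N)$ as a subalgebra of $\fsal(G)$, by (b). Let $z\in\wstar(G)$ be the projection onto the
vectors fixed by $\vpi(N)$, and set
\[
Eu(s)=\langle\vpi(s)z,u\rangle\quad\text{for }u\in\fsal(G),\ s\in G.
\]
Since $\vpi(n)z=z$ for $n$ in $N$, this defines a contraction $E:\fsal(G)\to\fsal(G/N)$. By the mean ergodic
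theorem~\cite{alaoglub}, $z$ is a strong operator limit of convex combinations of elements of $\vpi(N)$.
Hence $E$ is a limit, pointwise on $G$, of convex combinations of right translations by elements of $N$.
It follows that $E1=1$ and
\begin{equation}\label{eq:module}
E(uv)=(Eu)v\quad\text{for }u\in\fsal(G),\ v\in\fsal(G/N).
\end{equation}

Given an invariant ideal $J$ of $\fsal(G/N)$, let $\widetilde{J}$ be the closed linear span of
$\fsal(G)J$. This is an invariant ideal of $\fsal(G)$ containing $J$, so it has a bounded approximate identity
$(u_\alp)$. By (\ref{eq:module}), the bounded net $(Eu_\alp)$ lies in $J$, and
$(Eu_\alp)v=E(u_\alp v)\to Ev=v$ for each $v$ in $J$.
\end{proof}

\begin{lemma}\label{lem:motion}
Let $H=\Ree^n\rtimes K$, where $n\geq 1$ and $K$ is a compact connected group acting orthogonally. Then $H$
does not satisfy $(*)$.
\end{lemma}

\begin{proof}
We first choose a $K$-invariant continuous probability measure $\sig$ on $\Ree^n$, carried by a compact set
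$S$, such that
\begin{equation}\label{eq:thin}
\sig(S-x)=0\quad\text{for all but countably many }x\in\Ree^n.
\end{equation}
If $n\geq 2$, take normalized surface measure on the unit sphere $S$. For $x\neq 0$ the set $S\cap(S-x)$ lies in an
affine hyperplane, so it is $\sig$-null.

If $n=1$, then the connected group $K$ acts trivially. Let $S$ be the set of sums
$\sum_{j\geq 1}\eps_j4^{-j}$ with $\eps_j\in\{0,1\}$, and let $\sig$ make the digits $\eps_j$ independent and fair. If $x$ is
irrational and $y,y+x\in S$, then subtracting digits gives $x=\sum_j\delta_j4^{-j}$ with
$\delta_j\in\{-1,0,1\}$. The $\delta_j$ are determined by $x$, because $2\sum_{i>j}4^{-i}<4^{-j}$, and infinitely many are
non-zero. Each non-zero $\delta_j$ prescribes the $j$th digit of $y$. Thus $S\cap(S-x)$ is $\sig$-null, and
(\ref{eq:thin}) holds here too.

Now let $J$ consist of those $w$ in $\fsal(H)$ for which, for all $s,t$ in $H$, the function
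$v\mapsto w(s(v,e)t)$ on $\Ree^n$ is the transform of a continuous measure. As $\meas_c(\Ree^n)$ is a closed
ideal, $J$ is an invariant ideal. Put $u(v,k)=\hat{\sig}(v)$. Since $\hat{\sig}$ is $K$-invariant,
\[
u\bigl((a,l)^{-1}(v,k)\bigr)=\hat{\sig}(v-a)\quad\text{and}\quad
u\bigl((a,k)(v,e)(b,l)\bigr)=\hat{\sig}(v+k^{-1}a+b).
\]
The first formula shows that $u$ is positive definite. The second shows that $u\in J$, since a translate of
$\hat{\sig}$ is the transform of $\sig$ multiplied by a character.

Let $w\in J$, and write $w|_{\Ree^n}=\hat{\mu}$ with $\mu$ continuous. By (\ref{eq:thin}),
\[
\mu\ast\sig(S)=\int_{\Ree^n}\sig(S-x)\,d\mu(x)=0.
\]
Restriction to $\Ree^n$ is contractive, so
\[
\|u-wu\|\geq\|\sig-\mu\ast\sig\|\geq|\sig(S)-\mu\ast\sig(S)|=1.
\]
Hence $J$ has no approximate identity.
\end{proof}

We can now prove the main theorem, with $(*)$ as an additional equivalent condition.

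\begin{theorem}\label{theo:conn}
For a connected locally compact group $G$, the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is compact;
\item[(ii)] $\fsal(G)$ is operator amenable;
\item[(iii)] $G$ satisfies $(*)$.
\end{itemize}
\end{theorem}

\begin{proof}
For compact $G$ we have $\fsal(G)=\fal(G)$, so (i) implies (ii) by Theorem~\ref{theo:ruan}.
Lemma~\ref{lem:bai} shows that (ii) implies (iii).

Suppose that $G$ satisfies $(*)$ and is not compact. In (d) we must have $O=G$, so $G$ has a non-compact Lie
quotient. Let $H$ be one of least dimension. It is connected, and satisfies $(*)$ by Lemma~\ref{lem:quot}.
In particular $\fal(H)$ has a bounded approximate identity, so by (c) and (e), $H$ is not semisimple.

The Lie algebra of $H$ therefore has a non-zero abelian ideal $\mathfrak{a}$. The closure $V$ of
$\exp\mathfrak{a}$ is a connected abelian normal subgroup of positive dimension, so $V\cong\Ree^n\times\Tee^r$.
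The torus $\Tee^r$ is the largest compact subgroup of $V$, so it is normal in $H$, and $H/\Tee^r$ is not compact.
Minimality of $\dim H$ gives $r=0$. It also shows that $H/V$ is compact.

By (f), $H=\Ree^n\rtimes K$, where $n\geq 1$ and $K\cong H/V$ is compact and connected. After averaging the inner
product, we may assume that $K$ acts orthogonally. This contradicts Lemma~\ref{lem:motion}.
\end{proof}

\begin{remark}
The proof shows where the groups $\Que_p\rtimes\Zee_p^\times$ differ from motion groups. The non-zero orbits of
$\Zee_p^\times$ in $\Que_p$ are open, so every invariant continuous probability measure $\sig$ is absolutely
continuous. If $\sig(S)=1$, then $\sig(S-x)>0$ for all $x$ near $0$, and no analogue of (\ref{eq:thin}) can hold.
\end{remark}

The consequence for general groups drawn in \cite{spronk} follows as well, with no need to extend functions from the
identity component.

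\begin{corollary}
Let $G$ be a locally compact group with $\fsal(G)$ operator amenable. Then $G$ has a compact open subgroup, so
its identity component $G_0$ is compact. Among almost connected groups, $\fsal(G)$ is operator amenable
exactly for the compact ones.
\end{corollary}

\begin{proof}
Take $O$ and $M$ as in (d). The restriction homomorphism $\fsal(G)\to\fsal(O)$ is completely contractive, as
its adjoint is a $*$-homomorphism. It is surjective, as positive definite functions on an open subgroup extend
by zero. It therefore carries an approximate diagonal for $\fsal(G)$ to one for $\fsal(O)$. By
Lemmas~\ref{lem:bai} and \ref{lem:quot}, the connected group $O/M$ satisfies $(*)$, so it is compact by
Theorem~\ref{theo:conn}. Hence $O$ is compact, and so is its closed subgroup $G_0$. If $G/G_0$ is also compact, then
$G$ is compact. The converse is again Theorem~\ref{theo:ruan}.
\end{proof}

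\begin{thebibliography}{99}

\bibitem{alaoglub}
L.~Alaoglu and G.~Birkhoff, General ergodic theorems, {\it Ann. of Math.} (2) 41 (1940), 293--309.

\bibitem{cowlingr}
M.~Cowling and P.~Rodway, Restrictions of certain function spaces to closed subgroups of locally compact
groups, {\it Pacific J. Math.} 80 (1979), 91--104.

\bibitem{curtisl}
P.~C. Curtis, Jr. and R.~J. Loy, The structure of amenable Banach algebras, {\it J. London Math. Soc.} (2) 40
(1989), 89--104.

\bibitem{dalesgh}
H.~G. Dales, F.~Ghahramani and A.~Ya. Helemski\u{\i}, The amenability of measure algebras,
{\it J. London Math. Soc.} (2) 66 (2002), 213--226.

\bibitem{duncann}
J.~Duncan and I.~Namioka, Amenability of inverse semigroups and their semigroup algebras,
{\it Proc. Roy. Soc. Edinburgh Sect. A} 80 (1978), 309--321.

\bibitem{effrosr}
E.~G. Effros and Z.-J. Ruan, {\it Operator Spaces}, Oxford University Press, 2000.

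\bibitem{eymard}
P.~Eymard, L'alg\`ebre de Fourier d'un groupe localement compact, {\it Bull. Soc. Math. France} 92 (1964),
181--236.

\bibitem{ghandehari}
M.~Ghandehari, Amenability properties of Rajchman algebras, {\it Indiana Univ. Math. J.} 61 (2012),
1369--1392; arXiv:1102.2667.

\bibitem{ghandeharihs}
M.~Ghandehari, H.~Hatami and N.~Spronk, Amenability constants for semilattice algebras,
{\it Semigroup Forum} 79 (2009), 279--297.

\bibitem{hochschild}
G.~Hochschild, {\it The Structure of Lie Groups}, Holden-Day, 1965.

\bibitem{johnson}
B.~E. Johnson, Cohomology in Banach algebras, {\it Mem. Amer. Math. Soc.} 127 (1972).

\bibitem{leptin}
H.~Leptin, Sur l'alg\`ebre de Fourier d'un groupe localement compact, {\it C. R. Acad. Sci. Paris S\'er. A} 266
(1968), 1180--1182.

\bibitem{mayer}
M.~Mayer, Asymptotics of matrix coefficients and closures of Fourier-Stieltjes algebras,
{\it J. Funct. Anal.} 143 (1997), 42--54.

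\bibitem{montgomeryz}
D.~Montgomery and L.~Zippin, {\it Topological Transformation Groups}, Interscience, 1955.

\bibitem{paterson}
A.~L.~T. Paterson, {\it Amenability}, Math. Surveys Monogr. 29, Amer. Math. Soc., 1988.

\bibitem{ragozin}
D.~L. Ragozin, Rotation invariant measure algebras on Euclidean space, {\it Indiana Univ. Math. J.} 23
(1973/74), 1139--1154.

\bibitem{ruan}
Z.-J. Ruan, The operator amenability of $A(G)$, {\it Amer. J. Math.} 117 (1995), 1449--1474.

\bibitem{rundes}
V.~Runde and N.~Spronk, Operator amenability of Fourier-Stieltjes algebras,
{\it Math. Proc. Cambridge Philos. Soc.} 136 (2004), 675--686; arXiv:math/0111206.

\bibitem{rundes1}
V.~Runde and N.~Spronk, Operator amenability of Fourier-Stieltjes algebras, II,
{\it Bull. London Math. Soc.} 39 (2007), 194--202.

\bibitem{spronk}
N.~Spronk, On operator amenability of Fourier-Stieltjes algebras, {\it Bull. Sci. Math.} 158 (2020), 102823;
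arXiv:1806.08421.

\end{thebibliography}

\end{document}
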